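# A short proof of the Funar–Grimaldi theorem on simple connectivity at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funar and Grimaldi proved that a simply connected open manifold with bounded geometry, linear volume growth and sublinear filling growth is simply connected at infinity. Their proof uses the Cheeger–Gromov chopping theorem, injectivity radius estimates for hypersurfaces, and Cheeger's finiteness theorem. We give a proof that uses none of these. It consists of two elementary lemmas: one slices a disc, and the other shortens a loop by drawing chords.

## 1. Introduction

Let $(M,g)$ be a connected, complete, noncompact Riemannian manifold without boundary, with base point $p$. Write $B(x,r)$ for the open metric ball, and put $V(r)=\operatorname{vol}B(p,r)$. A *disc* is a Lipschitz map $u\colon D\to M$ from the closed unit disc. Its area is the integral of its Jacobian. The filling function is

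$$F(l,r)=\sup_\gamma\ \inf\{\operatorname{area}(u): u|_{\partial D}=\gamma\},$$

where $\gamma$ ranges over the piecewise smooth loops of length at most $l$ in $B(p,r)$. We use the terminology of [FG2].

- $M$ has *bounded geometry* if its sectional curvature is bounded and its injectivity radius has a positive lower bound. (The latter condition implies completeness.)
- $M$ has *linear growth* if $V(r)\le ar$ for some $a$ and all large $r$.
- $M$ has *sublinear filling growth* if $F(l,r)/r\to0$ as $r\to\infty$, for every $l$.
- $M$ is *simply connected at infinity* if every compact set $K$ lies in a compact set $L$ such that every loop in $M\setminus L$ is null-homotopic in $M\setminus K$.

**Theorem 1** (Funar–Grimaldi [FG2]). *A simply connected open Riemannian manifold with bounded geometry, linear growth and sublinear filling growth is simply connected at infinity.*

### Previous work

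The only earlier proof I know is the original one, which builds on [FG1]. It has four steps.

1. In annuli of bounded volume, the Cheeger–Gromov chopping theorem [CG] gives separating hypersurfaces with bounded volume and bounded second fundamental form.
2. The intrinsic and normal injectivity radii of these hypersurfaces are bounded below.
3. Cheeger's finiteness theorem [Ch] gives a family of them whose collars are uniformly bi-Lipschitz to one cylinder. In particular, their fundamental groups have generators of bounded length.
4. If $M$ is not simply connected at infinity, every disc filling a suitable generator crosses many collars. By the coarea formula, each crossing costs a definite area.

Grimaldi and Pansu [GP] later observed that the finiteness result of [FG1] needs only $\liminf V(r)/r<\infty$. Balacheff, Gil Moreno de Mora Sardà and Sabourau [BGS, §3] deduce simple connectivity at infinity from a bound on the fill radius. Their hypothesis is uniform over loops of all lengths. The hypothesis of Theorem 1 controls only one length at a time, so loops of bounded length must be produced.

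### What is new

We construct no hypersurfaces or collars. Steps 1–3 are replaced by a one-paragraph packing argument (Lemma 4), and the coarea estimate of step 4 is made directly on the disc (Lemma 3). We use only two local properties of $M$:

- **(A)** Every ball $B(x,1)$ is simply connected.
- **(B)** There is $v>0$ such that $\operatorname{vol}B(x,\frac12)\ge v$ for all $x$.

The proof gives the following inequality, which assumes nothing about curvature or growth.

**Theorem 2.** *Let $M$ be complete and simply connected, and suppose that (A) and (B) hold. If $M$ is not simply connected at infinity, then there is a constant $c$ such that, for all large $r$,*

$$F\Big(1+\frac{12\,V(r)}{v\,r},\ r\Big)\ \ge\ \frac r3-c .$$

**Proof of Theorem 1 from Theorem 2.** The hypotheses of Theorem 1 are invariant under rescaling. So we may assume that the injectivity radius is at least $1$ and the sectional curvature is at most $1$.

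Each $B(x,1)$ is then diffeomorphic to a Euclidean ball, which gives (A). Günther's comparison theorem [GHL, §3.H] says that, under these two bounds, $B(x,\frac12)$ has at least the volume of a ball of radius $\frac12$ in the unit sphere of the same dimension. This gives (B).

Put $l=1+12a/v$. If $M$ were not simply connected at infinity, Theorem 2 would give $F(l,r)\ge r/3-c$ for all large $r$. This contradicts sublinear filling growth. ∎

The plan of finding short loops with linearly large filling area is that of [FG2]. So are the uses of averaging, disc surgery and the coarea formula. Surgery along a level of a smoothed distance function also appears in [BGS, §3]. Splitting a shortest noncontractible cycle along a chord is a classical device; compare Thomassen's three-path condition [T].

## 2. Proof of Theorem 2

We use Sard's theorem, the Jordan–Schoenflies theorem, smooth approximation, and the coarea formula

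$$\int_{\mathbb R}\operatorname{length}\big(f^{-1}(t)\big)\,dt=\int_\Sigma|\nabla f|$$

for a smooth function $f$ on a compact Riemannian surface $\Sigma$.

On any Riemannian manifold, a $1$-Lipschitz function can be uniformly approximated by smooth $2$-Lipschitz functions. This is mollification with a partition of unity; see [GW] or [AFLR, Theorem 1]. Fix a smooth $h\colon M\to\mathbb R$ with

$$|h-d(p,\cdot)|\le1,\qquad |\nabla h|\le2 .$$

The sets $\{h\le s\}$ are compact, since $M$ is complete.

As $M$ is not simply connected at infinity, there is a compact set $K$ such that the complement of every larger compact set contains a loop that is not null-homotopic in $M\setminus K$. Call a loop **essential** if it lies in $M\setminus K$ and is not null-homotopic there. Put $k=2+\max_K h$. Then

$$h(x)\ge k\quad\Longrightarrow\quad B(x,1)\cap K=\emptyset. \tag{1}$$

**Lemma 3 (slicing).** *Let $s>k$, and let $u$ be a disc whose boundary loop is essential and lies in $\{h>s\}$.*

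*(a) If $u$ is smooth, then for almost every $t\in(k,s)$ the set $C_t=(h\circ u)^{-1}(t)$ contains a smooth circle on which $u$ is an essential loop.*

*(b) $\operatorname{area}(u)\ge s-k$.*

*Proof.* (a) By Sard's theorem, almost every $t\in(k,s)$ is a regular value of $h\circ u$. For such $t$, the set $C_t$ is a finite union of disjoint smooth circles in the interior of $D$. The outermost circles bound disjoint closed discs $D_1,\dots,D_q$.

The set $D\setminus\bigcup D_i$ is connected, contains $\partial D$ and misses $C_t$. Hence $h\circ u>t$ on it, and $u$ maps it into $M\setminus K$. If no loop $u|_{\partial D_i}$ were essential, we could redefine $u$ on each $D_i$ by a null-homotopy in $M\setminus K$. This would contract $u|_{\partial D}$ in $M\setminus K$, a contradiction.

(b) First let $u$ be smooth. The loop found in (a) has length at least $2$. Indeed, a shorter loop through a point $x$ with $h(x)=t$ lies in $B(x,1)$, so it is not essential, by (A) and (1).

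Give $D$ the Riemannian metric $g_\varepsilon=u^*g+\varepsilon g_{\rm Eucl}$, where $\varepsilon>0$. In this metric $|\nabla(h\circ u)|\le2$, and $C_t$ has length at least $2$ for almost every $t\in(k,s)$. The coarea formula gives

$$2(s-k)\le\int_k^s\operatorname{length}(C_t)\,dt\le 2\operatorname{area}(D,g_\varepsilon).$$

Letting $\varepsilon\to0$ proves (b) for smooth discs.

A Lipschitz disc $u$ is a uniform limit of smooth discs $u_j$ with $\operatorname{area}(u_j)\to\operatorname{area}(u)$. (Embed $M$ in a Euclidean space, mollify, and retract onto $M$. The differentials stay bounded and converge almost everywhere.) For large $j$, the loop $u_j|_{\partial D}$ is homotopic to $u|_{\partial D}$ in the open set $\{h>s\}$. So the smooth case applies to $u_j$, and (b) follows. ∎

Write $S_t=\{x: |h(x)-t|\le1\}$.

**Lemma 4 (shortening).** *Let $t>k$. If $\{h=t\}$ contains a smooth essential loop, then $S_t$ contains a piecewise smooth essential loop of length at most $1+2\operatorname{vol}(S_t)/v$.*

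*Proof.* By an *$m$-gon* we mean a loop made of $m$ consecutive smooth arcs of length at most $1$, whose endpoints $x_1,\dots,x_m$ lie in $\{h=t\}$. The arcs themselves may leave this level. Every point of an $m$-gon is within distance $\frac12$ of a vertex. So every $m$-gon lies in $S_t$ and, by (1), misses $K$.

Subdividing the given loop produces an essential polygon. Let $\gamma$ be an essential $m$-gon with $m$ as small as possible. We claim that

$$d(x_i,x_j)\ge1\quad\text{whenever } 2\le j-i\le m-2 .$$

Otherwise, join $x_i$ to $x_j$ by a smooth arc $\sigma$ of length less than $1$. Write $\gamma=\alpha\beta$, where $\alpha$ runs from $x_i$ to $x_j$ and $\beta$ returns to $x_i$. Then

$$\gamma\simeq(\alpha\sigma^{-1})(\sigma\beta)\quad\text{in } M\setminus K .$$

The two factors are polygons with $j-i+1$ and $m-(j-i)+1$ sides. Both numbers are less than $m$, so neither factor is essential. Hence $\gamma$ is not essential, a contradiction.

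By the claim, the balls $B(x_i,\frac12)$ with $i$ even are disjoint. They lie in $S_t$, and there are at least $(m-1)/2$ of them. By (B),

$$\operatorname{length}(\gamma)\le m\le 1+2\operatorname{vol}(S_t)/v. \qquad ∎$$

**Proof of Theorem 2.** Let $r>\max(6,\,3k+3)$. By the choice of $K$, the open set $\{h>r\}$ contains an essential loop, which we may take to be smooth. Since $M$ is simply connected, this loop bounds a smooth disc. By Lemma 3(a), the level $\{h=t\}$ contains a smooth essential loop for almost every $t$ in the interval $I=(r/3,\,2r/3)$.

For $t\in I$ we have $S_t\subset B(p,r)$, because $t+2<r$. Each point of $M$ lies in $S_t$ only for $t$ in an interval of length $2$. By Fubini's theorem,

$$\int_I\operatorname{vol}(S_t)\,dt\le2V(r).$$

So there is $t\in I$ such that $\operatorname{vol}(S_t)\le6V(r)/r$ and $\{h=t\}$ contains a smooth essential loop.

Lemma 4 gives an essential loop $\gamma\subset S_t\subset B(p,r)$ of length at most $1+12V(r)/(vr)$. This loop lies in $\{h>r/3-1\}$. By Lemma 3(b), every disc filling it has area at least $r/3-1-k$. This proves the theorem with $c=k+1$. ∎

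## 3. Remarks

These remarks are not needed for the proofs above.

**1. Loops of prescribed length.** One may define $F(l,r)$ using loops of length exactly $l$. The proof is unaffected: going back and forth along an arc of $\gamma$ increases its length to any prescribed larger value, without changing its image or its homotopy class.

**2. Curvature bounds are unnecessary.** Croke [Cr, Proposition 14] proved that $\operatorname{vol}B(x,\rho)\ge c_n\rho^n$ whenever $\rho\le\frac12\operatorname{inj}(M)$, where $c_n>0$ depends only on $n=\dim M$. Thus $\operatorname{inj}(M)\ge1$ alone implies (A) and (B). Moreover, Theorem 2 compares $V$ and $F$ at the same radius. Together these facts give the following extension of Theorem 1.

> *Let $M$ be a simply connected open manifold with $\operatorname{inj}(M)>0$. Suppose there are radii $r_j\to\infty$ such that $V(r_j)/r_j$ is bounded and $F(l,r_j)/r_j\to0$ for every $l$. Then $M$ is simply connected at infinity.*

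Indeed, rescale so that $\operatorname{inj}(M)\ge1$, put $l=1+(12/v)\sup_j V(r_j)/r_j$, and apply Theorem 2 at the radii $r_j$.

**3. Loops in annuli.** In [FG2, §5] the theorem is also stated for *weakly sublinear* filling growth. There one considers only loops in the annuli $B(p,r)\setminus B(p,\lambda r)$, for each fixed ratio $\lambda$, and replaces the limit by a lower limit. Our proof covers this version too. The loop $\gamma$ exists for every large $r$, and its points have distance more than $r/3-2$ from $p$. It therefore lies in $B(p,r)\setminus B(p,r/4)$ once $r\ge24$.
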